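\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}{Definition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\PSym}{\mathrm{PSym}}
\newcommand{\RSym}{\mathrm{RSym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf The Non-Lagrangian Noether Theorem\\ without Transitivity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Lagrange anchor is equivalent to one whose proper symmetries all come
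from conservation laws. For nondegenerate field equations this representative
is weakly transitive. A change of representative is unavoidable in general.
For field-independent anchors and for evolution equations we give criteria
under which it is unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to remove the transitivity hypothesis from the
Noether theorem for non-Lagrangian field equations.

When the equations $T=0$ have no action functional, the link between
conservation laws and symmetries is supplied by a \emph{Lagrange anchor} $V$,
a differential operator introduced in \cite{KazLS} for the purpose of
quantization. Kaparulin, Lyakhovich and Sharapov \cite{KLS} showed that $V$
induces a linear map
\begin{equation}\label{HV}
H(V):\Char(T)\rightarrow \PSym_V(T)
\end{equation}
from characteristics, that is, conservation laws, to \emph{proper symmetries}.
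The latter generalize the symmetries of an action. Their main theorem
\cite[Props.~5.1, 5.2]{KLS} says that (\ref{HV}) is onto if $V$ is
\emph{weakly transitive}, which means that $\im V$ generates the Lie algebra
of all evolutionary vector fields.

This hypothesis is hard to meet in field theory. The anchors in the
field-theoretical examples of \cite{KLS} are integrable, so for them it would
require $V$ itself to be onto. Those examples are treated in \cite{KLS} by an
informal appeal to a weaker property, almost transitivity. Later work gave a
BRST description of the map from characteristics to symmetries \cite{KLS2} and
computed it for free massless fields \cite{KLS3}. Closely related operators
are studied in \cite{KKVV} as variational bivectors. As to the surjectivity of
(\ref{HV}), the closest result known to us is due to Kaparulin
\cite[Sec.~3]{Kap}. He showed that almost transitivity suffices when the
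equations, the anchor and the generator of the symmetry are all linear with
constant coefficients.

Let us explain where the difficulty lies. A multiplier $\Psi$ gives a
conservation law if the variational derivative of $\langle\Psi,T\rangle$
vanishes. It generates a proper symmetry if this derivative is merely
annihilated by $V^\ast$. The gap between the two conditions consists of the
\emph{Casimir functionals} of $V$. One may try to destroy these by passing to
an equivalent anchor, which does not change the symmetry assigned to any
conservation law. Alternatively, one may keep the anchor and absorb the
Casimir functional into $\Psi$ without changing $V(\Psi)$.

Our main result, Proposition~\ref{main}, is that the first method always
works. For every system that does not vanish on an open set of jets, and every
anchor $V$, there is an equivalent anchor $V'$ without Casimir functionals.
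Thus (\ref{HV}) is onto for $V'$. Under a mild condition on a symbol of the
equations, $V'$ is weakly transitive, and commutators of length two already
suffice. No assumption is made on the order of the equations, their gauge
symmetries or their Noether identities.

The next question is whether (\ref{HV}) is onto for every anchor. It is not.
For a wide class of systems, \emph{any} rigid symmetry is proper for some
anchor equivalent to a given one (Proposition~\ref{all}). We therefore turn to
the second method and apply it to the representatives used in practice. These
are field-independent anchors (Proposition~\ref{const}) and anchors without
time derivatives for evolution systems (Proposition~\ref{evol}). In both cases
the equations and the symmetries may be nonlinear. The results settle the
surjectivity question for all the field-theoretical examples of \cite{KLS}.

\section{Classical fields and Lagrange anchors}

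We work in the setting of \cite{KLS}, written in jet coordinates. The
space-time $X$ is a contractible domain in $\R^n$, and the fields are smooth
maps $\vf:X\to\R^m$. Let $\A$ be the algebra of smooth functions of $x$ and
finitely many derivatives $\vf^i_\sigma$. The value of $f\in\A$ on a field is
denoted by $f[\vf]$. Let $\D$ be the ring of operators $\sum a^\sigma D_\sigma$,
where $a^\sigma\in\A$ and the $D_\sigma$ are products of total derivatives. By
an \emph{operator} we mean a matrix over $\D$, and an asterisk denotes the
formal adjoint.

A column $Y\in\A^m$ is identified with the evolutionary vector field
$\partial_Y=\sum (D_\sigma Y^i)\,\partial/\partial\vf^i_\sigma$, which commutes
with the total derivatives. We have $[Y,Y']=\partial_YY'-\partial_{Y'}Y$. The
linearization $\ell_f$ is defined by $\ell_fY=\partial_Yf$. We write
$\langle\cdot,\cdot\rangle$ for the pointwise scalar product, $\doteq$ for
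equality modulo total divergences, and $\delta$ for the variational
derivative. The following facts are standard \cite{Olv,BBH}. One has
$F\doteq0$ iff $\delta F=0$, and
\begin{equation}\label{std}
\partial_YF\doteq\langle\delta F,Y\rangle\,,\qquad
\delta\langle f,g\rangle=\ell_f^\ast g+\ell_g^\ast f\,,\qquad
F\doteq\int_0^1\langle(\delta F)[s\vf],\vf\rangle\,ds\,.
\end{equation}
If $hg\doteq0$ for all $g\in\A$, then $h=0$.

The field equations are given by a column $T\in\A^r$ with linearization
$J=\ell_T$. Let $I\subset\A$ be the ideal generated by all $D_\sigma T_a$. The
sign $\approx$ means equality modulo $I$, coefficientwise for operators. Under
the regularity assumptions of \cite{KLS} this is equality on the shell.

A \emph{symmetry} is a column $Y$ with $JY\approx0$. The space $\RSym(T)$ of
rigid symmetries is obtained by factoring out the on-shell vanishing
symmetries and the gauge symmetries $Rg$, where $R$ is an operator with
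$JR\approx0$. An \emph{identity} is a column $\Psi\in\A^r$ with
$\langle\Psi,T\rangle\doteq0$. The identities modulo the trivial and Noether
ones form the space $\Char(T)$. Note that by (\ref{std})
\begin{equation}\label{var}
\delta\langle\Psi,T\rangle=J^\ast\Psi+\ell_\Psi^\ast T\approx J^\ast\Psi\,.
\end{equation}

A \emph{Lagrange anchor} is an operator $V:\A^r\to\A^m$ with
$JV\approx V^\ast J^\ast$. It takes identities to symmetries and induces a map
$H(V):\Char(T)\to\RSym(T)$. Symmetries representing elements of $\im H(V)$ are
called \emph{characteristic}. Every operator
\begin{equation}\label{triv}
GJ^\ast+V_0\,,\qquad G=G^\ast,\quad V_0\approx0\,,
\end{equation}
is a \emph{trivial} anchor. (The remaining trivial anchors involve gauge
generators, and we shall not need them.) We write $V'\sim V$ if $V'-V$ is
trivial. In that case $H(V')=H(V)$ \cite[Sec.~4]{KLS}.

\begin{defn}
A function $F\in\A$, taken modulo total divergences, is a Casimir functional
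of $V$ if $V^\ast\delta F=0$. A column $\Psi\in\A^r$ generates the proper
symmetry $V\Psi$ if $\langle\Psi,T\rangle$ is a Casimir functional.
\end{defn}

This agrees with the definition $L_\Psi T=0$ of \cite{KLS}, because there
$\mathrm{d}_{\mathcal E}T=0$ and hence
$L_\Psi T=\mathrm{d}_{\mathcal E}(i_\Psi T)=V^\ast\delta\langle\Psi,T\rangle$.
Let $\PSym_V(T)$ be the image of the proper symmetries in $\RSym(T)$. It
contains $\im H(V)$, and we put
\[
\Coker H(V)=\PSym_V(T)/\im H(V)\,.
\]

\begin{defn}
An anchor $V$ is almost transitive if $V^\ast B=0$ implies $B=0$ for every
operator $B$.
\end{defn}

\noindent\textbf{Example}. Take $n=m=r=1$, $T=\dot\vf$ and $V=J^\ast=-D_t$.
This anchor is almost transitive. It is also trivial, so $H(V)=0$. For
$\Psi=-t$ we get $\langle\Psi,T\rangle\doteq\vf$, which is a Casimir
functional. The shift $V\Psi=1$ is therefore a proper symmetry that is not
characteristic.

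\section{Weakly transitive anchors}\label{secWT}

Assign positive integer weights $w_\mu$ to the derivatives $D_\mu$ and put
$|\sigma|=\sum w_\mu\sigma_\mu$. In this section all orders and symbols refer
to these weights.

\begin{defn}\label{nondeg}
The system $T$ is nondegenerate if one can choose the weights, integers
$k,s\geq0$, and a submatrix $J_0$ of $J$ of order at most $k$ with the following
property. The symbol $j(\xi)$ of order $k$ of $J_0$ is a nonzero polynomial
matrix at every jet where all $D_\sigma T_a$ with $|\sigma|\leq s$ vanish.
\end{defn}

It is enough that one equation be solved for a derivative of some field and
that all other derivatives of this field in the equation have lower weight.
Thus all evolution and Cauchy--Kovalevskaya systems are nondegenerate. So are
all systems whose principal symbol has no zeros on $\{T=0\}$, for instance the
Yang--Mills equations.

For an anchor $V$, let $S(V)$ be the real linear span of $\im V$ and the
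commutators $[V\Psi,V\Psi']$. Define
\[
\Lm(V)=\{C\in\D^m\mid C(\A)\subset S(V)\}\,.
\]
This is a right $\D$-submodule of $\D^m$. Since evolutionary fields commute
with total derivatives,
\[
[V\Psi,V\Psi']=(\partial_{V\Psi}V)\Psi'-(\partial_{V\Psi'}V)\Psi
+V(\partial_{V\Psi}\Psi'-\partial_{V\Psi'}\Psi)\,,
\]
where $\partial_YV$ means that $\partial_Y$ acts on the coefficients of $V$.
Denote the standard basis vectors of $\R^r$ and $\R^m$ by $e_a$ and $e_i$. For
any set $\Lambda$ of equation indices, the bidifferential operator
\begin{equation}\label{b}
b(\psi,\psi')=\sum_{a\in\Lambda}\Big((\partial_{V(\psi e_a)}V)(\psi'e_a)
-(\partial_{V(\psi'e_a)}V)(\psi e_a)\Big)\,,\qquad\psi,\psi'\in\A\,,
\end{equation}
then takes its values in $S(V)$.

Write $b=\sum b^{\sigma\rho}D_\sigma\psi\,D_\rho\psi'$. We say that the
component $b^i$ has order at most $d$ if it contains only terms with
$|\sigma|+|\rho|\leq d$. Its \emph{reduced symbol} of order $d$ is then
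\[
\beta^i(\xi)=\sum_{|\sigma|+|\rho|=d}(b^{\sigma\rho})^i\,\xi^\sigma(-\xi)^\rho\,.
\]
The identity
\[
D_\sigma\psi\,D_\rho\psi'=\sum_{\nu\leq\rho}(-1)^{\nu_1+\dots+\nu_n}
\binom\rho\nu D_{\rho-\nu}(\psi'D_{\sigma+\nu}\psi)
\]
brings $b$ to the form
\begin{equation}\label{bk}
b(\psi,\psi')=\sum_\kappa b_\kappa(\psi'D_\kappa\psi)\,,\qquad b_\kappa\in\D^m\,.
\end{equation}
Here $b^i_\kappa=0$ for $|\kappa|>d$. For $|\kappa|=d$, the operator
$b_\kappa^i$ is multiplication by the coefficient of $\xi^\kappa$ in
$\beta^i$. Next, the sum
$\sum_\nu\binom\kappa\nu(-x)^{\kappa-\nu}D_\sigma x^\nu$ is the derivative
$\partial_y^\sigma(y-x)^\kappa$ at $y=x$. It equals $\kappa!$ if
$\sigma=\kappa$ and zero otherwise. Hence
\[
\kappa!\,b_\kappa(g)=\sum_{\nu\leq\kappa}\binom\kappa\nu\,
b\big(x^\nu,(-x)^{\kappa-\nu}g\big)\qquad\forall g\in\A\,,
\]
and we conclude that \emph{all the $b_\kappa$ belong to $\Lm(V)$}.

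\begin{lemma}\label{tri}
Let $b$ be a bidifferential operator (\ref{bk}) whose components $b^i$ have
orders at most $d_1<\dots<d_m$. Suppose that each reduced symbol $\beta^i$ of
order $d_i$ is the product of a fixed $\pi\in\A[\xi]$ and a monomial with a
nonzero constant coefficient. Let $f$ be the sum of the squares of the
coefficients of $\pi$. If a right submodule $\Lm\subset\D^m$ contains all the
$b_\kappa$, then $f^le_i\in\Lm$ for all $i$ and all large $l$.
\end{lemma}

\begin{proof}
We use descending induction on $i$. Assume that $f^le_{i'}\in\Lm$ for all
$i'>i$, and let $c$ be a coefficient of $\pi$. There is a $\kappa$ with
$|\kappa|=d_i$ such that $b^i_\kappa$ is a nonzero constant multiple of $c$.
For this $\kappa$ we have $b_\kappa^{i'}=0$ for $i'<i$. If $l'$ is large, the
Leibniz rule gives $b^{i'}_\kappa\circ f^{l'}\in f^l\D$ for $i'>i$. These
components can be subtracted from $b_\kappa\circ f^{l'}$ without leaving
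$\Lm$, so $cf^{l'}e_i\in\Lm$. Multiplying by $c$ on the right and summing over
the coefficients of $\pi$, we get $f^{l'+1}e_i\in\Lm$.
\end{proof}

\begin{prop}\label{main}
Suppose that $T$ does not vanish identically on any open set of jets, and let
$V$ be an arbitrary Lagrange anchor. There is a trivial anchor $U$ such that,
for every $\ve\neq0$, the anchor $V'=V+\ve U$ has the following properties.
\begin{enumerate}
\item[(a)] All Casimir functionals of $V'$ are zero. Hence $\Psi$ generates a
proper symmetry iff it is an identity, and
$H(V'):\Char(T)\to\PSym_{V'}(T)$ is onto.
\item[(b)] If $T$ is nondegenerate, then $V'$ is weakly transitive. More
precisely, $S(V')=\A^m$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $U=U_1+U_2$. The first term will produce all directions near the
shell, and the second one all directions away from it. If $T$ fails to be
nondegenerate, we put $U_1=0$, $s=0$, take unit weights and skip Steps 1
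and 4. We write $V_1=V+\ve U_1$.

\smallskip
\emph{Step 1.} Let $\Lambda$ be the set of rows of $J_0$. Let
$G=D_1^{2N}\operatorname{diag}(q_1,\dots,q_m)$, where $q_i=1$ if $i$ is a
column of $J_0$ and $q_i=0$ otherwise. Put
\begin{equation}\label{U1}
(U_1\Psi)^i=(GJ^\ast\Psi)^i+\sum_a\Psi^a\,D_1^{p_i}T_a\,,
\end{equation}
with odd integers $p_1<\dots<p_m$. This anchor has the form (\ref{triv}).

The scalar operator $L=\sum_{a\in\Lambda}(JV_1)_{aa}$ equals
$\ve\operatorname{tr}(J_0D_1^{2N}J_0^\ast)$ plus terms whose order is bounded
independently of $N$ and the $p_i$. Fix $N$ so large that this bound is less
than $2Nw_1+2k$. Then the symbol of $L$ of order $2Nw_1+2k$ is
$\ve\xi_1^{2N}\pi(\xi)$, where
\[
\pi(\xi)=\sum_{a,i}j_{ai}(\xi)\,j_{ai}(-\xi)=\pi(-\xi)\,.
\]
For real $\xi$ we have $\pi(\sqrt{-1}\,\xi)=\sum|j_{ai}(\sqrt{-1}\,\xi)|^2$.
Therefore the sum $f$ of the squares of the coefficients of $\pi$ is positive
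wherever $j\neq0$.

Let $\hat b$ be the operator (\ref{b}) for $V_1$ and $\Lambda$. As
$\partial_YD_1^{p}T=D_1^pJY$, we find
\[
\hat b^i(\psi,\psi')=\ve\big(\psi'D_1^{p_i}L\psi-\psi D_1^{p_i}L\psi'\big)+\dots
\]
The omitted terms come from differentiating the coefficients of
$V+\ve GJ^\ast$. These coefficients do not depend on the $p_i$, and the order
of $V_1$ is bounded independently of the $p_i$. So the order of the omitted
terms is bounded independently of the $p_i$ too. Choose the $p_i$ large. Then
$\hat b^i$ has order at most $w_1(p_i+2N)+2k$ and, since $p_i$ is odd, reduced
symbol
\[
2\ve^2\xi_1^{p_i+2N}\pi(\xi)\,.
\]
Thus $\hat b$ has the form required in Lemma~\ref{tri}.

\smallskip
\emph{Step 2.} Put
\[
\tau=\sum_{a,\,|\sigma|\leq s}(D_\sigma T_a)^2\,,\qquad\chi=e^{-1/\tau}\,,\qquad
\cc=\{\chi\tau^{-p}h\mid p\geq0,\ h\in\A\}\,.
\]
The functions $\chi\tau^{-p}$ are extended by zero to $\{\tau=0\}$ and are
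smooth. The set $\cc$ is an ideal of $\A$. It is contained in $I$ and is
stable under the total derivatives and the $\partial/\partial\vf^i_\sigma$.
Define
\begin{equation}\label{U2}
(U_2\Psi)^i=\chi\big(\delta^i_1D_1^{N'}\Psi^1+\Psi^1D_1^{p'_i}\vf^1\big)\,,
\end{equation}
where $N'>0$ is even, $w_1N'>\ord V_1$, and $p'_1<\dots<p'_m$ are odd. This
anchor is trivial because $U_2\approx0$.

Consider (\ref{b}) for $V'=V_1+\ve U_2$ and the index set $\{1\}$. Its $i$th
component is
\[
\ve\chi\Big(\psi'D_1^{p_i'}\big(V'(\psi e_1)\big)^1
-\psi D_1^{p_i'}\big(V'(\psi'e_1)\big)^1\Big)+\dots
\]
The omitted terms come from differentiating $\chi$ and the coefficients of
$V_1$. Their order is bounded independently of the $p'_i$. Also,
$(V'(\psi e_1))^1=\ve\chi D_1^{N'}\psi$ up to terms of lower order. For large
$p'_i$ the reduced symbols are therefore $2\ve^2\chi^2\xi_1^{p'_i+N'}$. By
Lemma~\ref{tri}, there is an $l$ such that
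\begin{equation}\label{chi}
\chi^le_i\in\Lm(V')\,,\qquad i=1,\dots,m\,.
\end{equation}
All the integers in (\ref{U1}) and (\ref{U2}) can be chosen independently
of $\ve$.

\smallskip
\emph{Step 3.} Let $F$ be a Casimir functional of $V'$. The fields $Y$ with
$\partial_YF\doteq0$ form a Lie algebra. By (\ref{std}) it contains $\im V'$,
hence also $S(V')$. Now (\ref{chi}) gives $\chi^l(\delta F)_i\,g\doteq0$ for
all $g\in\A$, so $\chi^l\delta F=0$. The set $\{\chi\neq0\}$ is dense by
assumption. Thus $\delta F=0$, and (a) follows.

\smallskip
\emph{Step 4.} The operators with coefficients in $\cc$ form a two-sided ideal
$\cc\D$ of $\D$. The coefficients of $V'-V_1$ lie in $\cc$. Hence the operator
(\ref{b}) for $V'$ and $\Lambda$ differs from $\hat b$ by an operator with
coefficients in $\cc$. It follows that all $\hat b_\kappa$ belong to the right
module $\Lm=\Lm(V')+\cc\D^m$. By Step 1 and Lemma~\ref{tri},
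$f^{l'}e_i\in\Lm$ for some $l'$. Clearly $\chi e_i\in\Lm$ as well.

By nondegeneracy, $f>0$ wherever $\chi=0$. So $f^{l'}+\chi$ is invertible in
$\A$, and $e_i\in\Lm$ for all $i$. In matrix form this reads $1=C+Q$, where
the columns of $C$ lie in $\Lm(V')$ and the entries of $Q$ lie in $\cc\D$.
With $l$ as in (\ref{chi}), write
\[
1=C(1+Q+\dots+Q^l)+Q^{l+1}\,.
\]
The coefficients of $Q^{l+1}$ lie in $\cc^{l+1}\subset\chi^l\A$. By
(\ref{chi}), the columns of $Q^{l+1}$ belong to $\Lm(V')$. Hence
$e_i\in\Lm(V')$ for all $i$, which proves (b).
\end{proof}

The length two in (b) cannot be lowered in general. Indeed, if $r<m$, no
operator $\A^r\to\A^m$ is onto, as one sees by evaluating at $\vf=0$ and
counting Taylor coefficients. Note also that $U$ does not depend explicitly on
$x$ unless $T$ does, so translation invariance is preserved. If $j$ has no
zeros at all, then $f$ is invertible and $U_2$ can be omitted.

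\medskip
\noindent\textbf{Example} (continuation). For $T=\dot\vf$ the anchor
$V'\Psi=-D_t\Psi+\ddot\vf\,\Psi$ is equivalent to $V=-D_t$. The corresponding
operator (\ref{b}) has order three and reduced symbol $-2\xi^3$. So $V'$ is
weakly transitive, and the shift of $\vf$ is no longer a proper symmetry.

\section{Proper symmetries of equivalent anchors}

Proposition~\ref{main} shows that the smallest possible space of proper
symmetries is attained in every equivalence class:
\begin{equation}\label{cap}
\im H(V)=\bigcap_{V'\sim V}\PSym_{V'}(T)\,.
\end{equation}
We now determine the union of these spaces.

\begin{prop}\label{all}
Suppose that $c=\delta\langle\Psi,T\rangle$ has no zeros for some
$\Psi\in\A^r$. Then, for every Lagrange anchor $V$,
\[
\bigcup_{V'\sim V}\PSym_{V'}(T)=\RSym(T)\,.
\]
\end{prop}

\begin{proof}
Let $Y$ be a symmetry and put $Z=Y-V\Psi$. The symmetric matrix
\[
G=\frac{Zc^{\top}+cZ^{\top}}{|c|^2}-\frac{\langle c,Z\rangle}{|c|^4}\,cc^{\top}
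\]
satisfies $Gc=Z$. By (\ref{var}), the anchor $V_1=V+GJ^\ast$ obeys
$V_1\Psi\approx Y$. Consequently,
\[
\eta:=V_1^\ast c\approx V_1^\ast J^\ast\Psi\approx JV_1\Psi\approx JY\approx0\,.
\]
Define $V'=V_1-|c|^{-2}c\,\eta^{\top}$. Then $V'\approx V_1$, so $V'\sim V$.
Moreover, $V'^\ast c=\eta-\eta=0$. Thus $\Psi$ generates the proper symmetry
$V'\Psi\approx Y$.
\end{proof}

The hypothesis holds for every nonzero linear system with constant
coefficients: take $\Psi=e^{\lambda\cdot x}e_a$ with suitable $\lambda$ and
$a$. It also holds for every system containing a continuity equation
$T_1=D_1\vf^1+\sum_{\mu>1}D_\mu f^\mu$: take $\Psi=x^1e_1$. For such systems,
(\ref{HV}) is onto for all the anchors of a class only if every rigid symmetry
is characteristic.

Proposition 5.2 of \cite{KLS} is worded for an equivalence class that contains
a weakly transitive anchor. We see that this condition holds for every class
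when $T$ is nondegenerate. The conclusion of that proposition must be read as
referring to the weakly transitive representative itself, since it can fail
for the others.

\section{Field-independent anchors}

From now on the anchor is kept fixed. In this section we assume that its
coefficients depend on $x$ only and that
\begin{equation}\label{exact}
JV=V^\ast J^\ast
\end{equation}
holds identically. Condition (\ref{exact}) is automatic for linear equations.
It is preserved by the proper deformations $T\mapsto T+V^\ast\delta S$,
$S\in\A$, of \cite{KLS}, because $\ell_{\delta S}$ is self-adjoint. We write
$J_{\vf}$ for the operator $J$ evaluated on a field $\vf$. Kernels and images
of operators in this section are taken in spaces of smooth functions on $X$.

\begin{prop}\label{const}
Let $V$ be almost transitive, field-independent and subject to (\ref{exact}).
\begin{enumerate}
\item[(a)] The map (\ref{HV}) is onto if, for at least one solution $\vf_0$ of
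the field equations on $X$,
\begin{equation}\label{crit}
\ker J_{\vf_0}\cap\im V=V(\ker J_{\vf_0}^\ast)\,.
\end{equation}
\item[(b)] Let $T=J\vf$ be linear. Let $\mathcal G$ be the sum of the spaces
$\im R$ over all field-independent operators $R$ with $JR=0$. Then evaluation
at $\vf=0$ gives an isomorphism
\[
\Coker H(V)\simeq\frac{\ker J\cap\im V}{V(\ker J^\ast)+\mathcal G\cap\im V}\,.
\]
In particular, for linear equations without gauge symmetries, condition
(\ref{crit}) is necessary as well as sufficient.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a Casimir functional. Linearizing $V^\ast\delta F=0$, we get
$V^\ast\ell_{\delta F}=0$, whence $\ell_{\delta F}=0$. So $\delta F$ is
field-independent. Together with (\ref{var}), this shows that
\begin{equation}\label{c}
\delta\langle\Psi,T\rangle=J_{\vf_0}^\ast\big(\Psi[\vf_0]\big)
\end{equation}
for every generator $\Psi$ of a proper symmetry and every solution $\vf_0$.

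(a) Let $\Psi$ be such a generator and put $u=\Psi[\vf_0]$. By (\ref{exact})
and (\ref{c}), $J_{\vf_0}Vu=V^\ast J^\ast_{\vf_0}u=0$. By (\ref{crit}),
$Vu=Vu'$ for some $u'\in\ker J_{\vf_0}^\ast$. The field-independent column
$\Psi_0=u-u'$ satisfies $V\Psi_0=0$, and hence
\[
V^\ast\delta\langle\Psi_0,T\rangle=V^\ast J^\ast\Psi_0=JV\Psi_0=0\,.
\]
Thus (\ref{c}) applies to $\Psi_0$ too, and gives
$\delta\langle\Psi-\Psi_0,T\rangle=J_{\vf_0}^\ast u'=0$. So $\Psi-\Psi_0$ is
an identity, and $V(\Psi-\Psi_0)=V\Psi$.

(b) Evaluation at $\vf=0$ takes proper symmetries to $\ker J\cap\im V$. It
annihilates on-shell vanishing symmetries, takes gauge symmetries to
$\mathcal G$, and takes the images of identities to $V(\ker J^\ast)$. The map
in question is therefore well defined. It is onto, since any field-independent
$u$ with $JVu=0$ satisfies $V^\ast J^\ast u=0$ and so generates a proper
symmetry.

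To prove injectivity, let $\Psi$ generate a proper symmetry. By (\ref{c}),
$\Psi-\Psi[0]$ is an identity. If $V\Psi[0]=Vu'+g$ with $J^\ast u'=0$ and
$g\in\mathcal G$, then
\[
V\Psi=V(\Psi-\Psi[0]+u')+g\,.
\]
This is the image of an identity plus a gauge symmetry.
\end{proof}

Part (a) reduces a question about all nonlinear higher symmetries to a linear
question at a single solution. Suppose that (\ref{crit}) holds for a linear
theory. Then (\ref{HV}) stays onto after \emph{every} proper deformation with
$S$ vanishing to third order at $\vf=0$, because $\vf_0=0$ remains a solution
and $J_{\vf_0}$ is unchanged.

For instance, take the theories of derived type \cite{Kap}. Here $J=p(W)$ and
$V=q(W)$ are polynomials in a field-independent operator $W=W^\ast$. If $p$ and
$q$ are coprime, choose a polynomial $h$ with $qh\equiv1\pmod p$. Every
$u\in\ker J$ equals $Vh(W)u$, and $h(W)u\in\ker J^\ast$. So (\ref{crit})
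holds, and Proposition~\ref{const} applies whenever $V$ is almost transitive.

\section{Evolution equations}

We now allow the anchor to depend on the fields. Let $X$ be the product of a
time interval and a spatial domain. Let $\A'\subset\A$ consist of the
functions that involve no time derivatives of $\vf$, and consider
\begin{equation}\label{ev}
T=\vf_t-K\,,\qquad K\in\A'^m\,,\qquad J=D_t-\ell_K\,.
\end{equation}
The variables $t$, $x$, the spatial derivatives of $\vf$ and the
$D_\sigma T_a$ form a coordinate system on the jet space. Hence
$\A/I\simeq\A'$, and an operator $C$ satisfies $CT\in I^2$ only if
$C\approx0$. Modulo $I$, operators are polynomials in $D_t$ over the
\emph{spatial} operators, by which we mean those with coefficients in $\A'$
and without $D_t$. Both $J$ and $-J^\ast$ are monic of degree one. In
particular, there are no nontrivial gauge symmetries.

Each class of anchors has a natural representative (cf.\
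\cite{KLS,KKVV}). Division by $J^\ast$ gives $V\approx P+GJ^\ast$ with $P$
spatial. The anchor condition becomes
$JP-P^\ast J^\ast+J(G-G^\ast)J^\ast\approx0$. Comparing powers of $D_t$, we get
first $G\approx G^\ast$ and then $P^\ast=-P$. Thus $V\sim P$, where
\begin{equation}\label{P}
P^\ast=-P\,,\qquad JP\approx-PJ^\ast\,.
\end{equation}
We call such an anchor \emph{reduced}. It need not satisfy the Jacobi
identity. For $\psi\in\A'^m$ put
\[
\omega_\psi=\ell_\psi-\ell_\psi^\ast\,,\qquad
\nabla\psi=\partial_t\psi+\ell_\psi K+\ell_K^\ast\psi\,.
\]
Then $J^\ast\psi=-\nabla\psi-\ell_\psi T$, and by (\ref{var}) and (\ref{P})
\begin{equation}\label{nab}
\delta\langle\psi,T\rangle=-\nabla\psi-\omega_\psi T\,,\qquad
P\nabla\psi\approx JP\psi\,.
\end{equation}

\begin{lemma}\label{red}
Let $P$ be a reduced anchor and $\psi\in\A'^m$. There is a generator
$\Psi\approx\psi$ of a proper symmetry iff $P\nabla\psi=0$ and
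$P\omega_\psi=0$. There is an identity $\Psi\approx\psi$ iff $\nabla\psi=0$
and $\omega_\psi=0$.
\end{lemma}

\begin{proof}
In both cases sufficiency follows from (\ref{nab}) with $\Psi=\psi$.
Conversely, write $\Psi=\psi+\Gamma T$ with an operator $\Gamma$. Then
\[
\delta\langle\Psi,T\rangle\equiv-\nabla\psi-\omega_\psi T
+J^\ast(\Gamma+\Gamma^\ast)T\pmod{I^2}\,.
\]
Suppose that $P$ annihilates the left hand side. Then $P\nabla\psi=0$ and
\[
P\omega_\psi\approx PJ^\ast(\Gamma+\Gamma^\ast)\approx-JP(\Gamma+\Gamma^\ast)\,.
\]
Modulo $I$, the last operator either vanishes or has positive degree in $D_t$,
while $P\omega_\psi$ is spatial. Hence $P\omega_\psi=0$. For an identity we get
$\nabla\psi=0$ and $\omega_\psi\approx J^\ast(\Gamma+\Gamma^\ast)$, and the
same argument gives $\omega_\psi=0$.
\end{proof}

Let $\mathcal H=\{\delta h\mid h\in\A'\}$ and
$\C=\{\gamma\in\mathcal H\mid P\gamma=0\}$. Let $\C_0$ be the space of
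elements of $\C$ without explicit dependence on $t$. We have
$\omega_{\delta h}=0$ and
\begin{equation}\label{grad}
\nabla\delta h=\delta\big(\partial_th+\langle K,\delta h\rangle\big)\,.
\end{equation}
Thus $\nabla$ preserves $\mathcal H$ and, by (\ref{nab}), also $\C$. We say
that $P$ is \emph{homogeneous} if its coefficients are homogeneous polynomials
of a common degree in the $\vf^i_\sigma$. Constant and Lie--Poisson operators
of any rank are homogeneous.

\begin{prop}\label{evol}
Let $P$ be a reduced anchor for (\ref{ev}) that is almost transitive or
homogeneous. Then
\begin{equation}\label{cok}
\Coker H(P)\simeq(\C\cap\nabla\mathcal H)/\nabla\C\,.
\end{equation}
If $P$ does not depend explicitly on $t$, then (\ref{HV}) is onto in each of
the following cases:
\begin{enumerate}
\item[(a)] the system is Hamiltonian, that is, $K=P\delta h$ for some $h\in\A'$;
\item[(b)] $\dim\C_0<\infty$.
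\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{red}, every proper symmetry is represented by $P\psi$ with
$P\omega_\psi=0$. Put $h'=\int_0^1\langle\vf,\psi[s\vf]\rangle\,ds$.
Comparing $\delta h'$ with $\psi=\int_0^1\frac{d}{ds}(s\psi[s\vf])\,ds$, we get
the usual homotopy formula
\[
\psi-\delta h'=\int_0^1s\,\omega_\psi[s\vf]\,\vf\,ds\,.
\]
If $P$ is almost transitive, then $\omega_\psi=0$. If $P$ is homogeneous of
degree $d$, then $P[\vf]\,\omega_\psi[s\vf]=s^{-d}(P\omega_\psi)[s\vf]=0$. In
either case $P\psi=P\delta h'$, so we may assume that $\psi\in\mathcal H$.

Lemma~\ref{red} and (\ref{nab}) now identify the proper symmetries with the
$P\psi$ such that $\psi\in\mathcal H$ and $\nabla\psi\in\C$. The
characteristic ones are the $P\psi$ such that $\psi\in\mathcal H$ and
$\nabla\psi=0$. The symmetry determines $\psi\in\mathcal H$ up to an element
of $\C$. Therefore $P\psi\mapsto\nabla\psi$ induces the isomorphism
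(\ref{cok}).

It remains to show that $\nabla\C=\C$ in cases (a) and (b). In case (a), we
have $\langle K,\gamma\rangle\doteq-\langle\delta h,P\gamma\rangle=0$ for
$\gamma\in\C$. By (\ref{grad}), $\nabla=\partial_t$ on $\C$. Integration with
respect to the explicit $t$ preserves $\C$, so $\nabla\C=\C$. In case (b), let
$\gamma_1,\dots,\gamma_q$ be a basis of $\C_0$. Every element of $\C$ has the
form $\sum a_l(t)\gamma_l$. The $a_l$ are smooth, since they are linear
combinations of finitely many values of its components. On the column
$a=(a_l)$, the operator $\nabla$ acts as $a\mapsto\dot a+M(t)a$ with a smooth
matrix $M$. Such an operator is onto.
\end{proof}

The correction of a Hamiltonian by a time-dependent Casimir functional in case
(a) is the device used in Olver's Hamiltonian form of the Noether theorem
\cite[Ch.~7]{Olv}. There the symmetry is assumed to be Hamiltonian. Here this
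is deduced from its being proper.

As an application, let there be one spatial variable, and let $P$ be
$t$-independent, of order $N$, with invertible leading coefficient. Then
\emph{(\ref{HV}) is onto for every system (\ref{ev}) admitting $P$ as an
anchor}. Indeed, $P$ is clearly almost transitive. Suppose that
$\gamma\in\C_0$ and its first $N-1$ total derivatives vanish at one infinite
jet, lying over $x_0$. By uniqueness for linear ODEs, $\gamma[\vf]=0$ for every
$\vf(x)$ with this jet. Such fields attain all jets over $x\neq x_0$, so
$\gamma=0$. Hence $\dim\C_0\leq mN$, and case (b) applies.

\medskip
\noindent\textbf{Example} (continuation). Consider $\dot\vf=0$ on $\R^m$. Any
complete first-order system of ODEs is brought to this form by its flow. A
reduced anchor is a bivector field $\alpha$ on $\R^m$, and Lemma~\ref{red}
gives
\begin{equation}\label{ode}
\Coker H(\alpha)\simeq
\frac{\{\psi\in\Omega^1(\R^m)\mid i_Y\,d\psi=0\ \ \forall Y\in\im\alpha\}}
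{\ker\alpha+dC^\infty(\R^m)}\,.
\end{equation}
This space vanishes for homogeneous $\alpha$. It also vanishes if the
involutive closure of $\im\alpha$ is the vertical distribution of a surjective
submersion $\R^m\to\R^k$ with connected fibers. For then the closed form
$d\psi$ is a pullback from $\R^k$, so $\psi$ is a pullback plus an exact form.
The weakly transitive case of \cite{KLS} is $k=0$.

The first hypothesis of Proposition~\ref{evol} cannot simply be dropped, even
for Hamiltonian systems. On $\R^4$, with cylindrical coordinates
$(\varrho,\theta,z)$ and a fourth coordinate $y$, take
\[
\alpha=Z\wedge\partial_y\,,\qquad Z=\partial_\theta+(1-\varrho^2)\partial_z\,,\qquad
\psi=\Big(\frac{\varrho^2}2-\frac{\varrho^4}4\Big)d\theta-\frac{\varrho^2}2\,dz\,.
\]
This is a Poisson bivector, and $i_Zd\psi=i_{\partial_y}d\psi=0$. The equality
$\alpha(\psi)=\alpha(df)$ would imply $Zf=\psi(Z)$. This is impossible, since
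$\psi(Z)=1/4$ on the closed orbits $\varrho=1$ of $Z$. So (\ref{ode}) is
nonzero.

\medskip
Nor can conditions (a) and (b) both be dropped. The system
\[
u_t=u_{xxx}+v^2\,,\qquad v_t=v_{xxx}
\]
has the constant reduced anchor $P=\operatorname{diag}(D_x,0)$. For
$\psi=\delta(uv)=(v,u)$ we find $\nabla\psi=(0,3v^2)\in\C$, so $(v_x,0)$ is a
proper symmetry. Any $\gamma\in\C$ has the form $(a(t),g)$, with $g$
independent of $u$ and its derivatives. The equation $\nabla\gamma=\nabla\psi$
would give
\[
\partial_tg+\ell_gv_{xxx}-D_x^3g+2av=3v^2\,.
\]
The quadratic Taylor part of $g$ at $v=0$ is a symmetric bidifferential
operator applied to $(v,v)$. It must be nonzero; let $\bar g(t,x;\xi,\eta)$ be
its principal symbol. The quadratic part of the left hand side then has the
nonzero principal symbol $(\xi^3+\eta^3-(\xi+\eta)^3)\bar g$, of degree at
least three. The right hand side has order zero, a contradiction. By
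(\ref{cok}), the symmetry $(v_x,0)$ is not characteristic.

\section{Field-theoretical examples}

We apply the results to the three models of \cite[Sec.~6]{KLS}. The domain $X$
carries a pseudo-Riemannian metric, which is used to identify bundles of forms
with their duals.

\subsection{Closed and coclosed $p$-forms}

Let $\vf$ be a $p$-form, $0<p<n$, and let $T=(d\vf,d{\ast}\vf)$. Then
$J^\ast(W_1,W_2)=A_1W_1+A_2W_2$, where the image of $A_1$ consists of all
coexact $p$-forms and that of $A_2$ of all exact ones. The anchors of
\cite{KLS} are
\[
V(W_1,W_2)=aA_1W_1+bA_2W_2\,,\qquad V^\ast c=(a\,dc,\,b\,d{\ast}c)\,,\qquad a,b\in\R\,.
\]
We claim that \emph{(\ref{HV}) is onto whenever $a\neq b$, while for
$a=b\neq0$ its cokernel is isomorphic to the space of all solutions}.

Let $ab\neq0$. If $V^\ast B=0$, then the Hodge Laplacian annihilates $B$. Its
principal symbol is a scalar and is not a zero divisor, so $B=0$. Thus $V$ is
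almost transitive. The same argument shows that $\mathcal G=0$. By the
Poincar\'e lemma, any solution can be written as $\vf=A_1W_1=-A_2W_2$. For
$W=(W_1,W_2)$ we then have $J^\ast W=0$ and $VW=(a-b)\vf$. Hence (\ref{crit})
holds if $a\neq b$. If $a=b$, then $V(\ker J^\ast)=0$ and
$\ker J\subset\im V$. Proposition~\ref{const} proves the claim in both cases.

Now let $b=0\neq a$; the case $a=0\neq b$ is Hodge dual to this one. If $\Psi$
generates a proper symmetry, then $\delta\langle\Psi,T\rangle$ is a closed
local $p$-form. It is exact by the algebraic Poincar\'e lemma \cite{BBH}.
Substituting it in the last formula of (\ref{std}) and integrating by parts,
we get $\langle\Psi,T\rangle\doteq\langle\Psi_0,T\rangle$ with $\Psi_0$ of the
form $(0,W_2)$. Then $\Psi-\Psi_0$ is an identity and $V\Psi_0=0$, so $V\Psi$
is characteristic.

\subsection{Self-dual forms}

Let $n=4k+2$ and let the signature be Lorentzian. The field $\vf$ is a
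self-dual $(2k+1)$-form, and $T=d\vf$. The anchor is defined by $V^\ast c=dc$
on anti-self-dual forms $c$. Thus $VW$ and $J^\ast W$ are the self-dual and
anti-self-dual parts of $d^\dagger W$, where $d^\dagger$ is the adjoint of $d$.

A closed anti-self-dual form is also coclosed, so $V$ is almost transitive as
above. Likewise every solution is coclosed, and hence has the form
$\vf=d^\dagger W$. Then $J^\ast W=0$ and $VW=\vf$. So (\ref{crit}) holds, and
(\ref{HV}) is onto. It remains onto for all the interacting equations
$d\vf+V^\ast\delta S=0$ with $S$ vanishing to third order at $\vf=0$.

\subsection{Chiral bosons}

In light-cone coordinates $(t,x)$ the equations for a multiplet of chiral
bosons read $\vf_t=0$, where $\vf$ takes values in a semisimple Lie algebra.
Up to normalization, the non-abelian anchor of \cite{KLS} is
$P=D_x+g\operatorname{ad}_\vf$, with indices raised by the Killing form. It is
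reduced and has an invertible leading coefficient. By
Proposition~\ref{evol}, the map (\ref{HV}) is onto. The same is true for every
evolution system that admits this anchor, Hamiltonian or not.

\section{Conclusion}

We close with a summary and some questions that remain open.

The Noether theorem of \cite{KLS} holds for a suitable representative of every
class of Lagrange anchors, and weak transitivity itself can be arranged for
every nondegenerate system. By (\ref{cap}), the characteristic symmetries are
exactly those that are proper for all representatives. For the natural
representatives considered in Sections 5 and 6, the obstruction to
surjectivity is a linear problem for the Casimir functionals. It vanishes for
all the nontrivial anchors in the field-theoretical examples of \cite{KLS}.

The anchor of Proposition~\ref{main} is in general neither integrable nor
Lorentz covariant. It would be useful to know when covariance can be retained.
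We also do not know whether Definition~\ref{nondeg} can be replaced by the
regularity conditions alone in part (b) of that proposition; part (a) does not
need it. Finally, the kernel of $H(V)$ depends only on the class of $V$. It
cannot be changed by our construction and has not been studied here.

\end{document}
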